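\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathrm{d}_E}
\newcommand{\diam}{\mathrm{diam}_E}
\newcommand{\len}{\mathrm{Len}}
\newcommand{\Ret}{\mathrm{Ret}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Edit distance in substitution systems and the conjugates of the Perron eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Best and Peres proved that any two words of length $n$ generated by a primitive substitution are within edit distance $O(n/\sqrt{\log n})$. We replace this bound by $O(n/(\log n)^\gamma)$, where $\gamma>1$ depends on the substitution. We also find a dichotomy governed by the Perron eigenvalue $\lambda$. If $\lambda$ is a Pisot or Salem number, then the diameter of the set of such words is $O(n\exp(-(\log n)^c))$ for some $c>0$. For every other $\lambda$, it is at least $n\exp(-(\log\log n)^C)$. For the Thue--Morse substitution, we determine the diameter up to a factor $(\log n)^{3/2}$. This shows that the Best--Peres bound for uniform substitutions has the optimal form, and it answers their question about the Thue--Morse growth exponent.
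\end{abstract}

\section{Introduction}

Fix a finite alphabet $\mathcal A$ with at least two letters. A \textbf{substitution} $\sigma$ assigns a nonempty word $\sigma(a)$ to each $a\in\mathcal A$, and it acts on words letter by letter. It is \textbf{uniform} if the words $\sigma(a)$ have a common length, and \textbf{primitive} if, for some $k$, every letter occurs in every $\sigma^k(a)$. We write $\W_n(\sigma)$ for the set of words of length $n$ that occur as consecutive blocks in the words $\sigma^k(a)$.

The \textbf{edit distance} $\ed(w,\tilde w)$ is the least cost of turning $w$ into $\tilde w$ when inserting or deleting a letter costs $1/2$. We study
\[
\diam(\W_n(\sigma)) \ := \ \max_{w,\tilde w\in\W_n(\sigma)}\ed(w,\tilde w).
\]
Best and Peres \cite[Theorem 1]{bp} showed that this diameter is $O(n/\sqrt{\log n})$ for primitive $\sigma$, and $O(n\exp(-c\sqrt{\log n}))$ if $\sigma$ is also uniform.

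Our bounds depend on the \textbf{Perron eigenvalue} $\lambda$ of the incidence matrix $M_\sigma$, whose $(a,b)$ entry counts the occurrences of $b$ in $\sigma(a)$. Let $\lambda=\lambda_1,\lambda_2,\ldots,\lambda_d$ be its Galois conjugates, and put
\begin{equation}
\alpha \ := \ \frac{1}{\log\lambda}\sum_{i=2}^d\log\max\{1,|\lambda_i|\}.
\end{equation}
The number $\lambda$ is \textbf{Pisot} if $|\lambda_i|<1$ for all $i\ge2$. This includes the integers $\lambda\geq 2$, and hence covers every uniform substitution. It is \textbf{Salem} if $\alpha=0$ and it is not Pisot.

\begin{introtheorem}\label{thm:upper}
For every primitive substitution $\sigma$ there is $\gamma>1$ such that
\begin{equation}\label{eq:main}
\diam(\W_n(\sigma)) \ = \ O\Bigl(\frac{n}{(\log n)^{\gamma}}\Bigr).
\end{equation}
More precisely, the following hold, with $c=c(\sigma)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
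\item If $\lambda$ is Pisot, then $\diam(\W_n(\sigma))=O\bigl(n\exp(-c\sqrt{\log n})\bigr)$.
\item If $\lambda$ is Salem, then $\diam(\W_n(\sigma))=O\bigl(n\exp(-c(\log n)^{1/d})\bigr)$.
\item If $\alpha>0$, then \eqref{eq:main} holds for every
$\gamma<\max\bigl\{\frac1\alpha,\,1+\frac1{4+4\alpha}\bigr\}$.
\end{enumerate}
\end{introtheorem}

The second theorem shows that no bound like (a) or (b) can hold in case (c).

\begin{introtheorem}\label{thm:lower}
Let $\sigma$ be a primitive substitution with $\alpha>0$. There is $C=C(\sigma)$ such that, for all large $n$,
\begin{equation}
\diam(\W_n(\sigma)) \ \ge \ n\exp\bigl(-(\log\log n)^C\bigr).
\end{equation}
\end{introtheorem}

Thus the diameter is $O(n\exp(-(\log n)^c))$ for some $c>0$ if and only if $\lambda$ is Pisot or Salem. For example, the substitution $0\mapsto0111$, $1\mapsto0$ has $\lambda=(1+\sqrt{13})/2$ and $1/\alpha\approx3.15$. Its diameter is $O(n/(\log n)^3)$, and Theorem~\ref{thm:lower} applies to it.

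Our last result concerns the \textbf{Thue--Morse substitution} $\mu\colon0\mapsto01$, $1\mapsto10$. Let $x_p\in\{0,1\}$ be the parity of the binary digit sum of $p\geq0$, and write $x_{[0,n)}=x_0\cdots x_{n-1}$. Then $x_{[0,2^m)}=\mu^m(0)$. A bar over a word exchanges $0$ and $1$.

\begin{introtheorem}\label{thm:tm}
Let $\beta=\sqrt{2\log_23}$. There are $c,C>0$ such that, for all $n\ge2$,
\begin{equation}\label{eq:tm}
\frac{c}{\log n}\cdot\frac{n}{2^{\beta\sqrt{\log_2n}}}
\ \le \ \ed(x_{[0,n)},\overline{x_{[0,n)}})
\ \le \ \diam(\W_n(\mu))
\ \le \ \frac{Cn\sqrt{\log n}}{2^{\beta\sqrt{\log_2n}}}.
\end{equation}
\end{introtheorem}

In particular, the square root in Theorem~\ref{thm:upper}(a) cannot be improved in general. Best and Peres \cite[Section 5.1]{bp} asked for the upper and lower limits of $\log\ed(x_{[0,n)},\overline{x_{[0,n)}})/\log n$. By \eqref{eq:tm}, both are $1$.

\subsection{Related Results}

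The qualitative bound $\diam(\W_n(\sigma))=o(n)$ comes from the theory of loosely Bernoulli systems \cite{feldman,orw}; the deduction is explained in \cite{bp}. We know of no general rate stronger than those of \cite{bp}.

For Thue--Morse, the previous lower bound was $\sqrt{n/6}-1$ \cite[Proposition 3]{bp}. The upper bound in \eqref{eq:tm} for complementary prefixes is due to Blikstad \cite{blikstad}, in the form quoted in \cite[Section 5.1]{bp}. We include a short proof of it for completeness. The new part of Theorem~\ref{thm:tm} is the lower bound.

In 2026, Best and Peres \cite{bp2} studied edit distance for codings of irrational rotations. For badly approximable rotations they obtained diameter of order $\sqrt n$. This covers the Fibonacci substitution, so individual Pisot substitutions can do much better than Theorem~\ref{thm:upper}(a).

The same classes of eigenvalues appear in the spectral theory of self-similar tilings of the line. Solomyak \cite{solomyak} showed that the tiling flow is weakly mixing exactly when $\lambda$ is not Pisot. Bufetov and Solomyak \cite{bs} proved log-H\"older bounds on its spectral measures when $\alpha>0$, and Marshall-Maldonado \cite{mm} treated the Salem case. We do not use these results.

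Several of our tools are borrowed. The scheme of matching copies of a long block, pigeonholing their offsets, and recursing on what remains is from \cite{bp}. We add two things to it: a separation estimate of Liouville type, as in Garsia \cite{garsia}, and a convex potential under which errors from different scales cancel to first order. Cancellation across scales is familiar from optimal matching \cite{akt}. The decomposition behind \eqref{eq:conj} and the self-affine function of Section~\ref{sec:lower} go back to \cite{dt,dkt}. The count of sparse digit strings in that section is in the spirit of the Erd\H{o}s--Kahane argument (see \cite{pss}). The recursion for Thue--Morse correlations is Mahler's \cite{mahler}.

\subsection{Notation}

We write $\len(w)$ for the length of a word. Edit distance is subadditive under concatenation. Two words of length $n$ have a longest common subsequence of length $n-\ed(w,\tilde w)$. Appending one letter to each word raises that length by at most one, so it cannot decrease their distance.

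Let $d_0$ be the number of conjugates with $|\lambda_i|=1$. Then $d_0=0$ for Pisot numbers and $d_0=d-2$ for Salem numbers. The letters $c,C$ denote positive constants that depend only on $\sigma$. They may change from line to line unless they carry a subscript.

\subsection{Organization}

Section~\ref{sec:tilings} replaces words by intervals in a self-similar tiling. Theorem~\ref{thm:upper} is proved in Sections~\ref{sec:flat} and~\ref{sec:sloped}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:tm}, which can be read independently, proves Theorem~\ref{thm:tm} and ends with open problems.

\section{From words to tilings}\label{sec:tilings}

Replacing $\sigma$ by $\sigma^p$ does not change $\W_n(\sigma)$, because $a$ occurs in $\sigma^j(a)$ for all large $j$. It does not change $d$, $d_0$ or $\alpha$ either. Indeed, the $\lambda_i$ are eigenvalues of $M_\sigma$, so $|\lambda_i|<\lambda$ for $i\ge2$, and hence $\Q(\lambda^p)=\Q(\lambda)$.

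Consider the map on $\W_2(\sigma)$ that sends $ab$ to the last letter of $\sigma(a)$ followed by the first letter of $\sigma(b)$. After passing to a power of $\sigma$, we may assume that this map has a fixed point $\omega_{-1}\omega_0$ and that $M_\sigma$ is positive. Iterating $\sigma$ on $\omega_{-1}\omega_0$ produces a sequence $\omega\in\mathcal A^\Z$ fixed by $\sigma$, whose blocks of length $n$ form $\W_n(\sigma)$.

Choose a vector $\ell$ with $M_\sigma\ell=\lambda\ell$ whose entries $\ell_a$ lie in $\Z[\lambda]$ and are at least $1$. Let $\ell_{\max}$ be the largest entry. Partition $\R$ into consecutive intervals, closed on the left, of lengths $\ell_{\omega_i}$ ($i\in\Z$), with the zeroth interval starting at $0$. These are the \textbf{tiles of depth $0$}, and the $i$th has \textbf{type} $\omega_i$. For $k\in\Z$, multiplying by $\lambda^{-k}$ gives the tiles of depth $k$, with the same types. Their endpoints are the \textbf{vertices} of depth $k$, and they lie in $\Q(\lambda)$.

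A tile of depth $k$ and type $a$ is a union of tiles of depth $k+1$ whose types spell $\sigma(a)$. Since $M_\sigma$ is positive, the constant $C_1:=3\lambda\ell_{\max}$ has the following property:
\begin{equation}\label{eq:dense}
\text{every interval of length $C_1\lambda^{-k}$ contains depth-$k$ tiles of all types.}
\end{equation}

Let $x<y$ be vertices of depth $m$, and split $[x,y)$ into the maximal tiles it contains. The parent of each such tile contains $x$ or $y$, so there are at most $C$ of them at each depth. Hence every embedding $\varphi\colon\Q(\lambda)\to\mathbb C$ satisfies
\begin{equation}\label{eq:conj}
|\varphi(y)-\varphi(x)| \ \le \ C\sum_{-\log_\lambda(y-x)\le k\le m}|\varphi(\lambda)|^{-k}.
\end{equation}

\begin{lemma}\label{lem:sep}
For $R\ge C_1$, put $Q(R):=R^\alpha(\log R)^{d_0}$. If $u,v,u',v'$ are vertices of depth $0$ in an interval of length $R$, then $z:=(v-u)-(v'-u')$ satisfies $z=0$ or $|z|\ge c_2/Q(R)$.
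\end{lemma}

\begin{proof}
By \eqref{eq:conj} with $m=0$, the product of $|\varphi(z)|$ over the embeddings other than the identity is at most $CQ(R)$. The norm of a nonzero algebraic integer has absolute value at least $1$.
\end{proof}

For a bounded interval $I=[x,y)$, possibly empty, let $w(I)$ be the word spelled by the depth-$0$ tiles whose left endpoints lie in $I$. Put $D(I,J):=\ed(w(I),w(J))$. Then
\begin{equation}\label{eq:trivial}
D(I,J) \ \le \ \tfrac12(|I|+|J|)+1 \ \le \ |I|+\tfrac12\bigl||J|-|I|\bigr|+1.
\end{equation}

\begin{lemma}\label{lem:transfer}
We have $\diam(\W_n(\sigma))\le2\sup\{D(I,J):|I|=|J|\le\ell_{\max}n\}$.
\end{lemma}

\begin{proof}
Write two words of $\W_n(\sigma)$ as $w(I)$ and $w(J)$, where $|I|\le|J|\le\ell_{\max}n$. Let $J'$ be the initial part of $J$ of length $|I|$. Since $w(J')$ is a prefix of $w(J)$,
\[
D(J',J) \ = \ \tfrac12\bigl(n-\len(w(J'))\bigr) \ \le \ D(I,J').
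\]
Now apply the triangle inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} in the Pisot and Salem cases}\label{sec:flat}

The lemmas of this section hold for every primitive $\sigma$. Given $A\ge1$ and $\eta\ge0$, define the potential
\begin{equation}
\Psi(I,J) \ := \ A\sqrt{\eta^2|I|^2+(|J|-|I|)^2}.
\end{equation}
A \textbf{chain} of size $M\ge0$ in $(I,J)$ consists of $M$ depth-$0$ tiles in $I$ and $M$ depth-$0$ tiles in $J$ whose types, read from left to right, agree. Removing them leaves possibly empty intervals $I_0,\ldots,I_M$ and $J_0,\ldots,J_M$. The \textbf{excess} of the chain is $\sum_{j=0}^M\Psi(I_j,J_j)-\Psi(I,J)$.

\begin{lemma}\label{lem:iterate}
Let $q,\eps\in(0,1/2]$, $V>0$ and $X_0,B_0\ge1$. Suppose that, for all $I,J$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\bigl||J|-|I|\bigr|\le V|I|$, then $(I,J)$ has a chain of some size $M\ge q|I|-X_0$ with excess at most $\eps M+X_0$;
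\item otherwise, $D(I,J)\le\Psi(I,J)+B_0$.
\end{enumerate}
Then, for all $I,J$,
\[
D(I,J) \ \le \ \Psi(I,J)+3\eps|I|+B_0\exp\bigl(Cq^{-1}\log^2(X_0/\eps)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $2\eps\le p\le1$ and $B\ge B_0$ satisfy
\begin{equation}\label{eq:hyp}
D(I,J) \ \le \ \Psi(I,J)+p|I|+B\qquad\text{for all }I,J.
\end{equation}
By \eqref{eq:trivial}, this is true for $(p,B)=(1,B_0)$. We show that it remains true for
\[
p':=p-q(p-2\eps),\qquad B':=3\lambda X_0B/\eps.
\]
Pairs covered by (ii) need no argument. For any other pair, let $\Lambda$ be the power of $\lambda$ in $[B/\eps,\lambda B/\eps)$. Apply (i) to $(\Lambda^{-1}I,\Lambda^{-1}J)$ and dilate the resulting chain by $\Lambda$. Corresponding dilated tiles spell the same word and have length at least $\Lambda$. We apply \eqref{eq:hyp} to the $M+1$ remaining pairs of intervals. Since $\Psi$ is homogeneous,
\begin{align*}
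D(I,J) \ &\le \ \Psi(I,J)+\Lambda(\eps M+X_0)+p(|I|-\Lambda M)+\eps\Lambda(M+1)\\
&= \ \Psi(I,J)+p|I|-(p-2\eps)\Lambda M+\Lambda(X_0+\eps).
\end{align*}
As $\Lambda M\ge q|I|-\Lambda X_0$, this is at most $\Psi(I,J)+p'|I|+B'$.

Each such step multiplies $p-2\eps$ by $1-q$. After $\lceil q^{-1}\log(1/\eps)\rceil$ steps we have $p\le3\eps$, and $B$ has the stated size.
\end{proof}

\noindent\textbf{Notation.} A \textbf{scale} is a number $R=C_1\lambda^r$ with $r\geq0$ an integer. Given a scale, let $S=[0,\lambda^r\ell_{\omega_0})$, which is a tile of depth $-r$. A \textbf{copy} of $S$ is a tile $y+S$ of the same depth and type. By \eqref{eq:dense}, every interval of length $R$ contains one. Let $U$ be the set of left endpoints of the depth-$0$ tiles of type $\omega_0$ in $S$, so that $cR\le|U|\le R$. Put
\[
Z:=U-U,\qquad N:=|U|^2/|Z|.
\]
Thus $N$ is the average number of representations of an element of $Z$ as a difference. By Lemma~\ref{lem:sep}, the set $Z\subset[-R,R]$ is $c_2/Q(R)$-separated. Therefore
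\begin{equation}\label{eq:N}
\max\{1,cR/Q(R)\} \ \le \ N \ \le \ R.
\end{equation}
Finally, set $c_3:=\min\{c_2/3,1/22\}$.

The next lemma matches tiles in groups of at least $N/2$ that share exactly the same offset. It pays for a change of offset only once per group.

\begin{lemma}\label{lem:flat}
Let $R$ be a scale and $0<h\le c_3/Q(R)$. Then, for all $I,J$,
\[
D(I,J) \ \le \ 3\bigl||J|-|I|\bigr|+\frac{18h}{N}|I|+\exp\bigl(Ch^{-1}\log^2(R/h)\bigr).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:iterate} with $A=3$, $\eta=0$, $V=1/2$ and $B_0=1$. Condition (ii) follows from \eqref{eq:trivial}.

For (i), let $I=[x,x+X)$ and $J=[x',x'+X')$, where $X'\ge X/2$. For $0\le i<K:=\lfloor X/(2R)\rfloor$, choose copies
\[
y_i+S\subset x+[iR,(i+1)R),\qquad y_i'+S\subset x'+[iR,(i+1)R).
\]
For $z\in Z$, let $U_z:=\{u\in U:u+z\in U\}$. Call $z$ \emph{popular} if $|U_z|\ge N/2$. The sum of $|U_z|$ over popular $z$ is at least $|U|^2-|Z|N/2=|U|^2/2$.

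Each pair $(i,z)$ gives a group of $|U_z|$ pairs of tiles of type $\omega_0$, namely those starting at $y_i+u$ and $y_i'+u+z$ for $u\in U_z$. All pairs in the group have the same offset
\[
e(i,z) \ := \ (y_i'+u+z-x')-(y_i+u-x) \ \in \ [-R,R].
\]
Choose $t$ uniformly in $[-2R,2R]$, and keep the groups with $z$ popular and $e(i,z)\in[t,t+h]$. By the separation of $Z$, at most one group is kept for each $i$. So the kept tiles form a chain. Its expected size is at least $K|U|^2h/(8R)\ge chX-R$. Fix $t$ for which the size $M$ is at least this large.

For $0<j<M$, the number $|J_j|-|I_j|$ is the difference of two consecutive offsets. It vanishes inside a group and has absolute value at most $h$ between groups. There are at most $2M/N$ groups. For $j=0$ and $j=M$, the absolute values are at most $R$ and $|X'-X|+R$. Hence the excess is at most $6hM/N+6R$; this also holds for the empty chain, whose excess is $0$.

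Thus (i) holds with $q=ch$, $\eps=6h/N$ and $X_0=6R$. Since $N\le R$, we have $\log(X_0/\eps)\le C\log(R/h)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(a)} and \textup{(b)}]
Take $h=c_3/Q(R)$ in Lemma~\ref{lem:flat}. By \eqref{eq:N} and Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:tradeoff}
\diam(\W_n(\sigma)) \ \le \ \frac{Cn}{R}+\exp\bigl(CR^\alpha(\log R)^{d_0+2}\bigr).
\end{equation}
Rounding down to a scale shows that this holds for every real $R\ge C_1$. If $\alpha=0$, choose $\log R=c(\log n)^{1/(d_0+2)}$, with $c$ so small that the last term is at most $\sqrt n$. The cases $d_0=0$ and $d_0=d-2$ give (a) and (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} in the remaining case}\label{sec:sloped}

Lemma~\ref{lem:flat} is weakest when $N$ is small. But then $Z$ is large, so many offsets are available, and we can afford to match single tiles that lie far apart. A change of offset is then spread over a long interval, and it alters the ratio of lengths only slightly. When $\eta>0$, the potential $\Psi$ is smooth in this ratio, and the first-order effects of the changes telescope.

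\begin{lemma}\label{lem:sloped}
Let $R$ be a scale, and suppose $0<V\le h\le VR\le c_3/Q(R)$. If $|I|=|J|$, then
\[
D(I,J) \ \le \ \frac{Ch}{\sqrt R}|I|+\exp\Bigl(C\Bigl(\frac1V+\frac Nh\Bigr)\log^2(R/V)\Bigr).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:iterate} with $A=21$ and $\eta=h/\sqrt R$. Lemma~\ref{lem:flat}, with $V$ in place of $h$, gives (ii) with $B_0=\exp(CV^{-1}\log^2(R/V))$.

For (i), let $I=[x,x+X)$ and $J=[x',x'+(1+s)X)$, where $|s|\le V\le1/2$. For $0\le i<K:=\lfloor X/(3R)\rfloor$, choose copies
\[
y_i+S\subset x+[3iR,(3i+2)R),\qquad y_i'+S\subset x'+(1+s)[3iR,(3i+2)R).
\]
For each $z\in Z$, fix one $u_z\in U$ with $u_z+z\in U$. To $(i,z)$ we attach the pair of tiles starting at $y_i+u_z$ and $y_i'+u_z+z$, and the tilted offset
\[
e(i,z) \ := \ (y_i'+u_z+z-x')-(1+s)(y_i+u_z-x) \ \in \ [-3R,3R].
\]
If $z\ne z'$, then
\[
|e(i,z)-e(i,z')| \ \ge \ c_2/Q(R)-VR \ > \ h.
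\]
Choose $t$ uniformly in $[-4R,4R]$ and keep the pairs with $e(i,z)\in[t,t+h]$. At most one is kept for each $i$, so we obtain a chain. For some $t$, its size satisfies
\[
M \ \ge \ \frac{K|Z|h}{8R} \ \ge \ \frac{ch}{N}X-R.
\]

To bound the excess we may assume $M\ge1$. Let $\xi_1<\cdots<\xi_M$ be the left endpoints of the kept tiles in $I$, and let $e_1,\ldots,e_M$ be their tilted offsets. Put $\xi_0=x$, $\xi_{M+1}=x+X$ and $e_0=e_{M+1}=0$. With $g_j:=\xi_{j+1}-\xi_j$ and $\delta_j:=e_{j+1}-e_j$, we have
\[
|I_j|\le g_j,\qquad |J_j|-|I_j|=sg_j+\delta_j.
\]
For $0<j<M$ we also have $g_j\ge R$ and $|\delta_j|\le h$.

Let $\psi(g,y):=\sqrt{\eta^2g^2+y^2}$. Its second derivative in $y$ is at most $1/(\eta g)$. For $0<j<M$, Taylor's theorem gives
\begin{equation}
\psi(g_j,sg_j+\delta_j) \ \le \ g_j\psi(1,s)+\frac{s}{\psi(1,s)}\,\delta_j+\frac{h^2}{2\eta R}.
\end{equation}
The last term equals $\eta/2$. The middle terms telescope, and their sum is at most $|e_M-e_1|\le h$. For $j\in\{0,M\}$, the left side is at most $g_j\psi(1,s)+3R$, because $\psi$ is $1$-Lipschitz in $y$. Since $\sum_jg_j=X$, the excess is at most
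\[
21(\eta M/2+h+6R) \ \le \ 11\eta M+147R.
\]
So (i) holds with $q=ch/N$, $\eps=11\eta$ and $X_0=147R$. Finally, $\Psi(I,J)=21\eta|I|$ when $|I|=|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(c)}]
If $0<\gamma<1/\alpha$, take $R=(\log n)^\gamma$ in \eqref{eq:tradeoff}.

Now let $\gamma<1+1/(4+4\alpha)$. Choose $0<b<1/(1+\alpha)$ with $1+b/4>\gamma$. Let $R$ be the largest scale not exceeding $(\log n)^b$, and put $V:=(\log\log n)^3/\log n$. As $n\to\infty$,
\[
VRQ(R)\to0\qquad\text{and}\qquad V^{-1}\log^2(R/V)=o(\log n).
\]
If $N\ge R^{1/4}$, apply Lemma~\ref{lem:flat} with $h=V$. If $N<R^{1/4}$, apply Lemma~\ref{lem:sloped} with $h=VR^{1/4}$. In both cases, intervals of equal length satisfy
\[
D(I,J) \ \le \ CVR^{-1/4}|I|+n^{o(1)}.
\]
Since $VR^{-1/4}=O((\log n)^{-\gamma})$, Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Lower bound on edit distance when $\alpha>0$}\label{sec:lower}

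We now prove Theorem~\ref{thm:lower}. Fix an embedding $\varphi$ of $\Q(\lambda)$ such that $\kappa:=\varphi(\lambda)$ satisfies $1<|\kappa|<\lambda$.

Here is the plan. A matching with very few deletions is almost a translation across any moderate range of depths. We show that a fixed translation rarely creates a new close alignment of tiles (Lemma~\ref{lem:rigid}). Two words that are poorly aligned at the coarsest depths therefore cannot become aligned at the level of letters.

\subsection{The conjugate function and its returns}

Put $\vartheta:=\log|\kappa|/\log\lambda$. By \eqref{eq:conj}, the restriction of $\varphi$ to the dense set of all vertices extends to a function $F\colon\R\to\mathbb C$ with
\begin{equation}\label{eq:holder}
|F(x)-F(y)|\le C|x-y|^\vartheta,\qquad F(\lambda x)=\kappa F(x).
\end{equation}
A real number $\tau$ is a \textbf{return} of a tile $P$ if $F(x+\tau)-F(x)$ is constant for $x\in P$. Let $\Ret(P)$ be the set of returns. Then $\Ret(\lambda P)=\lambda\Ret(P)$, and a return of $P$ is a return of every tile inside $P$. The \emph{oscillation} of a function on a set means the diameter of its image.

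\begin{lemma}\label{lem:returns}
There is $c_4\in(0,1)$ such that, with $\eta:=c_4/(3\lambda)$, the following hold for every tile $P$ of any depth $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ret(P)$ is $c_4\lambda^{-k}$-separated and meets every interval of length $C_1\lambda^{-k}$.
\item Each $\tau\in\Ret(P)$ lies in $\Q(\lambda)$, and $F(x+\tau)-F(x)=\varphi(\tau)$ on $P$. Moreover, the numbers $\lambda^k(\tau-\tau')$ with $\tau,\tau'\in\Ret(P)$ lie in a locally finite subset of $\R$ that does not depend on $P$ or $k$.
\item If $\mathrm{dist}(s,\Ret(P))\ge\eta\lambda^{-k}$, then $F(\cdot+s)-F$ has oscillation at least $c|\kappa|^{-k}$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $k=0$. Let $P=[u,u+\ell_a)$ have type $a$. The function $F_a(t):=F(u+t)-F(u)$ on $[0,\ell_a]$ depends only on $a$, since it equals $\varphi(t)$ whenever $u+t$ is a vertex. Consequently, on any fixed bounded interval,
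\begin{equation}\label{eq:local}
\text{only finitely many functions $F(v+\cdot)-F(v)$ occur}
\end{equation}
as $v$ ranges over the vertices of depth $0$. Let $O_a(y)$ be the oscillation of $F(y+\cdot)-F_a$ on $[0,\ell_a]$. The function $O_a$ is continuous, and its zero set is $Y_a:=u+\Ret(P)$.

(a) The set $Y_a$ contains the left endpoint of every depth-$0$ tile of type $a$, so \eqref{eq:dense} gives the second assertion. For the first, suppose $y,y+\tau\in Y_a$ with $0<\tau<1$. On $[y,y+1]$ the function $F(x+\tau)-F(x)$ is a constant $\zeta\tau$, and $|\zeta\tau|\le C\tau^\vartheta$. So $F(x)-\zeta x$ has period $\tau$ there, and its oscillation there is at most $C\tau^\vartheta$. For a fixed $k_1$, the interval $[y,y+1]$ contains depth-$k_1$ tiles of all types. Taking increments across them gives
\[
\bigl|\kappa^{-k_1}\varphi(\ell_b)-\zeta\lambda^{-k_1}\ell_b\bigr| \ \le \ C\tau^\vartheta\qquad\text{for all }b\in\mathcal A.
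\]
The vector $\varphi(\ell)$ is an eigenvector of $M_\sigma$ for $\kappa\ne\lambda$, so it has positive distance from $\mathbb C\ell$. Hence $\tau\ge c$.

(b) Put $Y:=\bigcup_aY_a$, and let $v(y)$ be the left endpoint of the depth-$0$ tile containing $y$. By (a) and \eqref{eq:local}, the pairs
\begin{equation}\label{eq:pairs}
\bigl(y-v(y),\,F(y)-F(v(y))\bigr),\qquad y\in Y,
\end{equation}
form a finite set. Also $\lambda Y_a\subset Y_{a'}$, where $a'$ is the first letter of $\sigma(a)$.

Fix $y\in Y$ and write $v_i:=v(\lambda^iy)$ for $i\geq0$. Then $\lambda^iy-v_i=\lambda^jy-v_j$ for some $i\ne j$, so $y\in\Q(\lambda)$. Furthermore,
\[
\kappa^i\bigl(F(y)-\varphi(y)\bigr) \ = \ F(\lambda^iy)-F(v_i)-\varphi(\lambda^iy-v_i)
\]
takes finitely many values. Since $|\kappa|>1$, this forces $F(y)=\varphi(y)$. Taking $y=u+\tau$ proves the first assertion. The second follows from the finiteness of \eqref{eq:pairs}, because the differences of depth-$0$ vertices form a locally finite set.

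(c) The oscillation in question is $O_a(u+s)$. By \eqref{eq:local}, only finitely many functions $O_a(v+\cdot)$ occur on $[0,\ell_{\max}]$. Each is bounded below by a positive constant on the compact set of points at distance at least $\eta$ from its zeros.
\end{proof}

\subsection{Alignments under a fixed translation}

Fix $s\in\R$ and a tile $P_0$ of depth $0$. No constant below depends on these choices. Let $x$ be uniform in $P_0$, let $P_k=P_k(x)$ be the depth-$k$ tile containing $x$, and let $\cF_k$ be the $\sigma$-algebra generated by $P_k$. Let $\tau_k$ be the return of $P_k$ nearest to $s$, choosing the smaller one in a tie. Define
\begin{equation}
\rho_k=\rho_k(x,s):=\lambda^k|s-\tau_k|\le C_1,\qquad e_k:=\lambda^k(\tau_{k+1}-\tau_k).
\end{equation}
Both $\tau_k$ and $\tau_{k+1}$ are returns of $P_{k+1}$. By Lemma~\ref{lem:returns}(b), the \textbf{digits} $e_k$ lie in a fixed finite set $\mathcal D\subset\Q(\lambda)$, which we take to contain $0$.

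Call the depth $k$ \textbf{quiet} if $\rho_k\le\eta$, and \textbf{active} otherwise. This is determined by $\cF_k$. By Lemma~\ref{lem:returns}(a),
\begin{equation}\label{eq:quiet}
k\text{ quiet}\quad\Longrightarrow\quad e_k=0\ \text{ and }\ \rho_{k+1}=\lambda\rho_k.
\end{equation}
Write $N[k,k')$ for the number of active depths in $[k,k')$.

\begin{lemma}\label{lem:predict}
There are integers $A\ge2$, $k_0\ge1$ and a number $\theta\in(0,1)$ with the following property. Let $k\ge0$ and $r\ge1$, and let $\mathcal E$ be the event that $(e_{k+r},\ldots,e_{k+Ar-1})$ equals a prescribed string. Then
\begin{align}
\PP\bigl(\mathcal E,\ N[k,k+r)\ge M\mid\cF_k\bigr) \ &\le \ C\theta^M&&\text{for all }M\geq1,\label{eq:many}\\
\PP(\mathcal E\mid\cF_k) \ &\le \ \theta&&\text{if $k$ is active and $r\ge k_0$.}\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
Condition on $P_k$. We first show that $\tau_{k+r}$ is constant on $\mathcal E$. For $x,x'\in\mathcal E\cap P_k$, put
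\[
z:=\lambda^{k+r}\bigl(\tau_{k+r}(x)-\tau_{k+r}(x')\bigr)=\sum_{i=0}^{r-1}\lambda^{r-i}\bigl(e_{k+i}(x)-e_{k+i}(x')\bigr).
\]
A fixed integer multiple of $z$ is an algebraic integer whose conjugates have modulus at most $C\lambda^r$. So $z=0$ or $|z|\ge c\lambda^{-(d-1)r}$. On the other hand, $x$ and $x'$ share the prescribed digits, so
\[
|z| \ = \ \lambda^{k+r}|\tau_{k+Ar}(x)-\tau_{k+Ar}(x')| \ \le \ 2C_1\lambda^{-(A-1)r}.
\]
If $A$ is large enough, this forces $z=0$ for every $r\ge1$. Let $\tau$ be the value of $\tau_{k+r}$ on $\mathcal E$.

Put $G(x):=F(x+s)-F(x)$. By Lemma~\ref{lem:returns}(b) and \eqref{eq:holder}, on $\mathcal E$ we have
\begin{equation}\label{eq:level}
|G(x)-\varphi(\tau)| \ = \ |F(x+s)-F(x+\tau)| \ \le \ C|\kappa|^{-k-r}.
\end{equation}
Suppose $j\in[k,k+r-k_0]$ is active. By Lemma~\ref{lem:returns}(c), there is a point of $P_j$ where $|G-\varphi(\tau)|\ge c|\kappa|^{-j}$. If $k_0$ is large, then by \eqref{eq:holder} the bound \eqref{eq:level} fails on the whole tile of depth $j+k_0$ containing that point. So on $\mathcal E$, the point $x$ avoids this tile. Given $\cF_j$, that has probability at most $1-c'$ for a constant $c'\in(0,1)$.

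Put $\theta:=(1-c')^{1/k_0}$. Taking $j=k$ gives \eqref{eq:one}. For \eqref{eq:many}, number the active depths from $k$ onward and use those numbered $1,k_0+1,2k_0+1,\ldots$. These are stopping times at least $k_0$ apart. If $N[k,k+r)\ge M$, the first $\lfloor M/k_0\rfloor$ of them are at most $k+r-k_0$. Successive conditioning bounds the probability by $(1-c')^{\lfloor M/k_0\rfloor}$.
\end{proof}

Let $a_1<a_2<\cdots$ be the active depths, with $a_i=\infty$ once they are exhausted. Define the \textbf{gaps} by $g_i:=a_{i+1}-a_i$ if $a_i<\infty$, and $g_i:=0$ otherwise.

\begin{lemma}\label{lem:gaps}
There are $\Gamma\ge2$ and $c_5>0$ such that, for all $i,u\ge1$,
\[
\PP\bigl(g_{i+u-1}>\Gamma^u\mid\cF_{a_i}\bigr) \ \le \ C\exp(-c_5u).
\]
\end{lemma}

\begin{proof}
Let $\Gamma\ge2A$ be an integer, to be chosen. Let $\nu_i$ be the least $u\ge1$ with $g_{i+u-1}>\Gamma^u$, or $\infty$ if there is none. Condition on $\cF_{a_i}$. We may assume $a_i=k<\infty$, since otherwise all later gaps are $0$.

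Suppose $\nu_i=u$, and put $r:=2\Gamma^{u-1}$. Then $a_{i+u-1}<k+r$ and $a_{i+u}>k+Ar$. So $N[k,k+r)\ge u$, and the digits at depths in $[k+r,k+Ar)$ vanish. By \eqref{eq:many},
\begin{equation}\label{eq:nu}
\PP(\nu_i=u\mid\cF_{a_i}) \ \le \ C\theta^u,
\end{equation}
with $C$ independent of $\Gamma$. Choose $u_0$ so that these bounds sum to at most $(1-\theta)/3$ over $u>u_0$. Next choose $J>u_0$ with $\theta J/(J-u_0)\le\theta+(1-\theta)/3$, and set $\Gamma:=2A^Jk_0$.

If $\nu_i\le u_0$, then $[k,k+\Gamma]$ contains at most $u_0$ active depths. Hence at least $J-u_0$ of the $J$ intervals
\[
[k+A^jk_0,\,k+A^{j+1}k_0),\qquad 0\le j<J,
\]
are entirely quiet. By \eqref{eq:one}, each is entirely quiet with probability at most $\theta$. Markov's inequality bounds the probability of $\nu_i\le u_0$ by $\theta J/(J-u_0)$. Altogether,
\[
\PP(\nu_i<\infty\mid\cF_{a_i}) \ \le \ 1-(1-\theta)/3.
\]
Combined with \eqref{eq:nu}, this yields constants $c_5>0$ and $\theta'<1$ such that
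\begin{equation}\label{eq:moment}
\EE\bigl[\exp(c_5\nu_i);\ \nu_i<\infty\mid\cF_{a_i}\bigr] \ \le \ \theta'.
\end{equation}

Define $i_0:=i$ and $i_{b+1}:=i_b+\nu_{i_b}$, as long as these are finite. Suppose $g_{i+u-1}>\Gamma^u$. Then $i_b<i+u$ implies $i_{b+1}\le i+u$, so $i_b=i+u$ for some $b\geq1$. The event $\{\nu_j=v\}$ belongs to $\cF_{a_{j+v}}$, so we may iterate \eqref{eq:moment} to get
\[
\PP(i_b=i+u\mid\cF_{a_i}) \ \le \ (\theta')^b\exp(-c_5u).
\]
Summing over $b$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rigid}
There is $c_6>0$ such that, for all large integers $L$,
\[
\PP\bigl(\rho_{L^2}\le\eta\lambda^{-L}\text{ and }\rho_j>\lambda^{-3L}\text{ for all }0\le j<L^2\bigr) \ \le \ \exp(-L^{c_6}).
\]
\end{lemma}

\begin{proof}
Call this event $\mathcal B$. We will choose a small constant $\delta>0$, and then a small $\chi>0$ depending on $\delta$. Put $K:=\lfloor L^\chi\rfloor$. The constants $C$ below do not depend on $\delta$ or $\chi$, provided $L$ is large enough.

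\medskip\noindent\textbf{Step 1: long gaps are rare.} Let $\mathcal G$ be the event that, for every $1\le u\le L$ and every set $\mathcal I$ of consecutive indices in $[1,2L^2]$,
\begin{equation}\label{eq:good}
\#\{i\in\mathcal I:g_i>\Gamma^u\} \ \le \ C\exp(-c_5u)|\mathcal I|+2uK^{1/3}.
\end{equation}
To estimate its probability, fix $u$ and $\mathcal I$. Discard the indices below $u$ and split the others into residue classes modulo $u$. Consider a class with $n_0$ indices, and let $X$ count those with $g_i>\Gamma^u$. The gap $g_{i-u}$ is $\cF_{a_{i-u+1}}$-measurable, so Lemma~\ref{lem:gaps} gives
\[
\EE\exp(X) \ \le \ \exp\bigl(C\exp(-c_5u)n_0\bigr).
\]
Thus $X\le C\exp(-c_5u)n_0+K^{1/3}$, except with probability at most $\exp(-K^{1/3})$. A union bound gives
\begin{equation}\label{eq:Gc}
\PP(\mathcal G^c) \ \le \ CL^6\exp(-K^{1/3}).
\end{equation}
On $\mathcal G$, if $1\le g_i\le L$ for all $i\in\mathcal I$, then summing \eqref{eq:good} over $u\le\log_\Gamma L$ yields
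\begin{equation}\label{eq:logsum}
\sum_{i\in\mathcal I}\log g_i \ \le \ C\bigl(|\mathcal I|+K^{1/3}\log^2L\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: a busy interval is followed by a sparse one.} Assume that $\mathcal B$ and $\mathcal G$ occur. By \eqref{eq:quiet}, the depths in $[L^2,L^2+L]$ are quiet, while no $3L+1$ consecutive depths below $L^2$ are all quiet. In particular, $N[0,L^2)\ge K$.

Consider the last $K$ active depths below $L^2$. Take $u=\lceil c_5^{-1}\log K\rceil$ in \eqref{eq:good}. At most $CK^{1/3}\log K$ of the gaps between these depths exceed $\Gamma^u$, and $\Gamma^u\le K^C$. So some run of at least $\sqrt K$ of these depths has no such gap. If $k$ is the first depth of the run, then for an integer constant $C_7$,
\[
N[k,k+K^{C_7})\ge\sqrt K,\qquad N[k,k+L)\le K.
\]
Put $r_j:=A^jK^{C_7}$ and $J:=\lceil\log K/\log(1+\delta)\rceil$. Choose $\chi$ so small that $r_J\le L$. Then $N[k,k+r_j)$ cannot grow by a factor greater than $1+\delta$ at each of the first $J$ steps. Hence there are $k<L^2$ and $r\le L/A$ with
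\begin{equation}\label{eq:drop}
M:=N[k,k+r)\ge\sqrt K,\qquad N[k+r,k+Ar)\le\delta M.
\end{equation}
For large $L$ we have $K^{1/3}\log^2L\le\delta M$. So by \eqref{eq:logsum}, the logarithms of the gaps between the active depths in $[k+r,k+Ar)$ sum to at most $C_8\delta M$.

\medskip\noindent\textbf{Step 3: counting strings.} Fix $k,r,M$. In the situation of Step 2, the string $(e_{k+r},\ldots,e_{k+Ar-1})$ vanishes outside a set of $p\le\delta M$ positions whose successive differences have product at most $\exp(C_8\delta M)$. For $p\ge1$, there are at most $L$ choices for the first position. The number of choices for the differences is at most
\[
\exp(2C_8\delta M)\Bigl(\sum_{g\ge1}g^{-2}\Bigr)^{p-1} \ \le \ 2^p\exp(2C_8\delta M),
\]
and there are $|\mathcal D|^p$ choices for the digits. So the string belongs to a deterministic set of size at most $2L\exp(C_9\delta M)$. Choose $\delta$ so that $\exp(C_9\delta)\le\theta^{-1/2}$.

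Apply \eqref{eq:many} to each string in this set, and sum over $k$, $r$ and $M\ge\sqrt K$. We obtain
\[
\PP(\mathcal B\cap\mathcal G) \ \le \ CL^4\theta^{\sqrt K/2}.
\]
Together with \eqref{eq:Gc}, this proves the lemma with $c_6=\chi/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be maximal with $n':=\len(\sigma^m(\omega_0))\le n$, so that $cn\le\lambda^m\le Cn$. Put $L:=\lceil(\log(10m))^{1/c_6}\rceil$, and assume $n$ is large. Let $x$ be uniform in $P_0:=[0,\ell_{\omega_0})$. Note that $\rho_j(x,s)$ is $\lambda^j$-Lipschitz in $s$.

By Lemma~\ref{lem:returns}(a), for each $x$ and $j\geq0$, the set of $s\in[0,1]$ with $\rho_j(x,s)\le2\lambda^{-2L}$ has measure at most $C\lambda^{-2L}$. By Fubini's theorem, we can fix $s_*\in[0,1]$ for which
\[
B_1:=\{x:\rho_j(x,s_*)\le2\lambda^{-2L}\text{ for some }0\le j<L^2\}
\]
has probability at most $1/10$.

Let $w=\sigma^m(\omega_0)$, the word spelled by the depth-$m$ tiles in $P_0$. Let $\tilde w$ be spelled by the $n'$ consecutive depth-$m$ tiles beginning with the one that contains $s_*$. Put $\Delta:=\ed(w,\tilde w)$.

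\medskip\noindent\textbf{Claim:} $\Delta+1>\lambda^{m-2L^2}$.\medskip

Suppose not, and fix a longest common subsequence of $w$ and $\tilde w$. It matches all but $\Delta$ tiles of each word. On a matched tile in $P_0$, let $s(x)$ be the translation that carries it onto its partner. On an unmatched tile, use the value on the preceding matched tile, or $s_*$ if there is none. Apart from an initial error of at most $\ell_{\max}\lambda^{-m}$, the jumps of $s(\cdot)$ are bounded by the lengths of the skipped tiles. Hence its total variation $v$ and $\sup|s(\cdot)-s_*|$ are both at most $C(\Delta+1)\lambda^{-m}\le C\lambda^{-2L^2}$.

We define three more exceptional sets, each of probability at most $1/10$.
\begin{itemize}
\item $B_2$ is the union of the unmatched tiles in $P_0$.
\item $B_3$ is the union of the tiles $P\subset P_0$ on which $s(\cdot)$ has oscillation greater than $10v|P|/|P_0|$. Its probability is bounded by summing over the maximal such tiles, which are disjoint.
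\item Let $s_k(x)$ be the value of $s(\cdot)$ at the left endpoint of $P_k(x)$. Then $B_4$ is the set of $x$ such that, for some $0\le k\le m-L^2$,
\[
\rho_{k+L^2}(x,s_k(x))\le\eta\lambda^{-L},\qquad\min_{k\le j<k+L^2}\rho_j(x,s_k(x))>\lambda^{-3L}.
\]
Since $\rho_{k+j}(x,s)=\rho_j(\lambda^kx,\lambda^ks)$, Lemma~\ref{lem:rigid} applies inside each tile of depth $k$. It gives $\PP(B_4)\le m\exp(-L^{c_6})\le1/10$.
\end{itemize}

Fix $x$ outside these four sets. Its depth-$m$ tile is matched to a tile of the same type, so $\rho_m(x,s(x))=0$. Let $j_*\ge0$ be minimal with $\rho_{j_*}(x,s(x))\le\lambda^{-2L}$.

If $j_*<L^2$, then $\rho_{j_*}(x,s_*)\le\lambda^{-2L}+C\lambda^{-L^2}$, which puts $x$ in $B_1$. If $j_*\ge L^2$, let $k:=j_*-L^2$. As $x\notin B_3$, we have $|s(x)-s_k(x)|\le C\lambda^{-k-2L^2}$. So replacing $s(x)$ by $s_k(x)$ changes each $\rho_j$ with $j\le j_*$ by at most $C\lambda^{-L^2}$. By the minimality of $j_*$, this puts $x$ in $B_4$. Both cases are impossible, and the claim follows.

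Extend $w$ and $\tilde w$ on the right to words in $\W_n(\sigma)$. This does not decrease their distance, so
\[
\diam(\W_n(\sigma)) \ \ge \ cn\lambda^{-2L^2}-1.
\]
Since $L=O((\log\log n)^{1/c_6})$, the theorem follows.
\end{proof}

\section{Bounds on edit distance for Thue--Morse}\label{sec:tm}

The lower bound in Theorem~\ref{thm:tm} rests on two facts. A shift by an odd number of blocks leaves at least about a third of the blocks facing their complements. And if there are few deletions, those blocks can only be realigned at a much smaller scale. The next two lemmas make this precise.

\begin{lemma}\label{lem:corr}
Let $a,h\ge0$ be integers, and let $t$ be odd with $a2^h+t\ge0$. Then $x_{p+t}=x_p$ for at least $(2^h-2)/3$ of the integers $p\in[a2^h,(a+1)2^h)$.
\end{lemma}

\begin{proof}
Fix $a$. For any integer $t\ge-a2^h$, let $S_h(t)$ be the sum of $(-1)^{x_p+x_{p+t}}$ over this range of $p$. Separating even and odd $p$ gives
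\[
S_h(2t)=2S_{h-1}(t),\qquad S_h(2t+1)=-S_{h-1}(t)-S_{h-1}(t+1).
\]
Hence $S_h(4t+1)$ and $S_h(4t+3)$ equal $\pm(S_{h-2}(t+1)-S_{h-2}(t))$.

We claim that $|S_h|\le(2^h+4)/3$ at odd arguments. This is trivial for $h\le1$. Since one of $t,t+1$ is odd, the inductive step is the identity $2^{h-2}+(2^{h-2}+4)/3=(2^h+4)/3$. The number to be estimated is $(2^h+S_h(t))/2$, so the lemma follows.
\end{proof}

Let $n=2^m$ and $\Delta:=\ed(x_{[0,n)},\overline{x_{[0,n)}})$. Fix a longest common subsequence. If it uses position $p$ of the first word, call $p$ \emph{matched}, and let $p+s(p)$ be the corresponding position of the second word. Then $x_{p+s(p)}\ne x_p$. At an unmatched $p$, give $s$ its value at the preceding matched position, or $0$ if there is none. We have $|s|\le\Delta$ and $p+s(p)\ge0$, and the total variation of $s$ is at most $2\Delta$.

For $k\ge1$, call a dyadic interval of integers $I=[a2^j,(a+1)2^j)\subset[0,n)$ \textbf{$k$-opposed} if there is a multiple $t$ of $2^j$ such that
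\begin{equation}
p+t\ge0,\quad x_{p+t}=x_p\quad\text{and}\quad|s(p)-t|\le2^{j-k}\qquad\text{for all }p\in I.
\end{equation}

\begin{lemma}\label{lem:opposed}
Let $H=2^h$, where $1\le h\le k$, and let $k'\ge1$. Suppose there are disjoint $k$-opposed intervals of total length $Y$, each of length at most $2^J$. Then there are disjoint $k'$-opposed intervals, each of length at most $2^{J-k}$, whose total length is at least
\[
\frac13\Bigl(1-\frac2H\Bigr)Y-H2^{k'}\Delta.
\]
\end{lemma}

\begin{proof}
Let $p$ be a matched position in one of the given intervals $I$, with parameters $j$ and $t$. Since $x_{p+s(p)}\ne x_p=x_{p+t}$, we have $0<|s(p)-t|\le2^{j-k}$. So $s(p)$ is an odd multiple of $2^{\nu(p)}$ for some $0\le\nu(p)\le j-k$. Let $W(p)$ be the dyadic interval of length $H2^{\nu(p)}$ containing $p$. It lies in $I$ because $h\le k$.

The maximal intervals among the $W(p)$ are disjoint and have total length at least $Y-\Delta$. For each of them, fix one $p$ that produces it. Discard it if $s$ has oscillation greater than $2^{\nu(p)-k'}$ on it. The discarded intervals have total length at most $H2^{k'}\cdot2\Delta$. So the remaining ones have total length at least $Y-3H2^{k'}\Delta$.

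Consider a remaining interval $W(p)$ with left endpoint $p_0$, and write $\nu=\nu(p)$ and $t'=s(p)$. Then $|s-t'|\le2^{\nu-k'}$ on $W(p)$. The number $p_0+t'$ is a multiple of $2^\nu$ that exceeds $-2^\nu$, so it is nonnegative. Split $W(p)$ into $H$ blocks $[b2^\nu,(b+1)2^\nu)$. For $0\le i<2^\nu$ we have $x_{b2^\nu+i}\equiv x_b+x_i\pmod2$. So a block is $k'$-opposed whenever $x_{b+t'/2^\nu}=x_b$. As $t'/2^\nu$ is odd, Lemma~\ref{lem:corr} provides at least $(H-2)/3$ such blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tm}]
Write $b:=\log_23=\beta^2/2$. It suffices to treat large $n$.

\medskip\noindent\textbf{Lower bound.} The distance between the two prefixes is nondecreasing in $n$, so assume $n=2^m$. Put $T:=\beta\sqrt m+3$, and suppose for a contradiction that
\begin{equation}\label{eq:false}
\Delta \ \le \ 2^{m-T-12}/m.
\end{equation}
Choose $H=2^h\in[\sqrt m,2\sqrt m)$. Set
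\[
k_i:=\lfloor T-ib\rfloor,\qquad r:=\lfloor(T-h)/b\rfloor.
\]
Then $r\le2\sqrt m$, and $k_i\ge h$ for $i\le r$. By \eqref{eq:false}, the interval $[0,n)$ is $k_0$-opposed, with $t=0$.

Repeated use of Lemma~\ref{lem:opposed} gives, for each $i\le r$, a disjoint family of $k_i$-opposed intervals of lengths at most $2^{m-k_0-\cdots-k_{i-1}}$. Write its total length as $3^{-i}y_in$. Then $y_0=1$. Since $3^i2^{k_i}\le2^T$,
\[
y_{i+1} \ \ge \ (1-2/H)y_i-2^{-12}H/m.
\]
For large $m$, it follows that
\[
y_r \ \ge \ (1-2/\sqrt m)^{2\sqrt m}-2^{-10} \ \ge \ \exp(-5)-2^{-10} \ > \ 0.
\]
So the last family is nonempty, which requires $\sum_{i<r}k_i\le m$. However,
\[
\sum_{i<r}k_i \ \ge \ \int_0^r(T-1-by)\,dy \ \ge \ \frac{(\beta\sqrt m+2)^2-(h+1)^2}{\beta^2} \ > \ m
\]
for large $m$, because $h=O(\log m)$. Hence \eqref{eq:false} is false.

\medskip\noindent\textbf{Upper bound.} We use Blikstad's shift by one block \cite{blikstad}. Put $f(m):=2^{-m}\ed(\mu^m(0),\mu^m(1))\le1$. For $1\le k\le m$, cut both words into $2^k$ equal blocks, and pair block $i$ of the first with block $i+1$ of the second. These blocks are identical unless $x_i=x_{i+1}$, in which case they are complementary. That happens exactly when the binary expansion of $i$ ends in an odd number of ones, which holds for at most $2^k/3$ of the integers $0\le i<2^k-1$. Thus
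\[
f(m) \ \le \ 2^{-k}+\tfrac13f(m-k).
\]
Now put $T:=\beta\sqrt m-C$, and apply this successively with $k=\lceil T-ib\rceil$ for $0\le i<\lceil T/b\rceil$. These values of $k$ sum to $T^2/\beta^2+O(T)$, which is at most $m$ if $C$ is large. We get
\[
f(m) \ \le \ (\lceil T/b\rceil+1)2^{-T} \ = \ O\bigl(\sqrt m\,2^{-\beta\sqrt m}\bigr).
\]
Finally, let $j:=\lfloor\log_2n-2\sqrt{\log_2n}\rfloor$. Each word in $\W_n(\mu)$ contains $\lfloor n/2^j\rfloor-1$ consecutive blocks from $\{\mu^j(0),\mu^j(1)\}$. Therefore $\diam(\W_n(\mu))\le2^{j+1}+nf(j)$. Since $\beta<2$ and $\sqrt j=\sqrt{\log_2n}-O(1)$, this gives the upper bound in \eqref{eq:tm}.
\end{proof}

\subsection{Open problems: The remaining gaps}

When $\alpha>0$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
\gamma\log\log n-O(1) \ \le \ \log\frac{n}{\diam(\W_n(\sigma))} \ \le \ (\log\log n)^C,
\]
so the two bounds do not match. Is the middle quantity $O(\log\log n)$? This would follow if Lemma~\ref{lem:rigid} held with $\exp(-cL)$ on the right.

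Our exponent $\gamma$ tends to $1$ as $\alpha\to\infty$, and we do not know whether a single $\gamma>1$ works for all primitive substitutions. We also do not know whether the exponent $1/d$ in the Salem case can be improved.

\end{document}
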